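# An explicit open book for the spatial isosceles three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Liu, Ou, Salomão and Yu proved that on each sphere-like energy surface of the spatial isosceles three-body problem, the Euler orbit binds an open book of disk-like global surfaces of section. They also proved that, together with a symmetric brake orbit, it binds an open book of annulus-like ones. Their construction of the annuli uses pseudo-holomorphic curves. We give a short, self-contained proof of the whole theorem. The annular open book is given by the formula $\arg[(\dot z+iz)(\dot u+iKu)]$, where $u=0$ is the path of the brake orbit and $K$ is a large constant.

## 1. Introduction

### The theorem

Let $\alpha,\varpi>0$, and put $a=4/\alpha$ and $b=1+2\alpha$, so that $ab=a+8$. For $q=(r,z)$ with $r>0$, and $p=(p_r,p_z)$, the reduced Hamiltonian is
$$
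H=\tfrac12|p|^2+V(q),\qquad V=\frac{\varpi^2}{2r^2}-\frac1r-\frac a\rho,\qquad \rho=\sqrt{r^2+bz^2}.
$$
We study $M=H^{-1}(h)$, where $h<0$ and
$$
1<2\varpi^2|h|<(1+a)^2. \tag{1}
$$
Let $\omega=dp_r\wedge dr+dp_z\wedge dz$. Define Hamiltonian vector fields by $\omega(X_f,\cdot)=-df$, and write $X=X_H$. A dot denotes the derivative along $X$. Thus $\dot q=p$, $\dot p=-\nabla V$, and
$$
\ddot z=-gz,\qquad g=(a+8)/\rho^3>0. \tag{2}
$$

The level $M$ is a regular three-sphere (Lemma 1). Fix any one-form $\lambda$ on $M$ with $d\lambda=\omega|_M$ and $\lambda(X)>0$. For example, $\lambda=p\cdot dq-\varepsilon\,d(p\cdot\nabla V)$ works for small $\varepsilon>0$, because
$$
\lambda(X)=|p|^2-\varepsilon\operatorname{Hess}V(p,p)+\varepsilon|\nabla V|^2 .
$$
Then $\lambda$ is a contact form with Reeb field $X/\lambda(X)$. Put $\xi=\ker\lambda$. Orient $M$ by $\lambda\wedge\omega$, and orient orbits by $X$.

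We use the definitions of [1].

- The *Hill region* is $\mathcal H=\{V\le h\}$. The *Euler orbit* is $\zeta_e=M\cap\{z=p_z=0\}$.
- A *brake orbit* is a periodic orbit on which $p$ vanishes somewhere. By reversibility, $p$ vanishes exactly twice per period, and $q$ runs back and forth along a path joining two points of $\partial\mathcal H$. The orbit is *simple* if this path has no self-intersections. It is *$z$-symmetric* if the path is invariant under $z\mapsto-z$.
- The *self-linking number* of a knot transverse to $\xi$ is its linking number with its push-off along a nowhere zero global section of $\xi$. A *Hopf link* is a pair of simply linked transverse unknots, each with self-linking number $-1$.
- A *global surface of section* is a compact embedded surface whose boundary is tangent to $X$ and whose interior is transverse to $X$. Every trajectory outside the boundary must meet it infinitely often in both time directions.
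- An *open book* of $(M,\xi)$ with binding $L$ is a fibration $M\setminus L\to S^1$ whose fibres (the pages) close up to compact embedded surfaces with boundary $L$. Some Reeb field of $\xi$ must be tangent to $L$ and transverse to the pages. With the pages co-oriented by this field, the boundary orientation of $L$ must be its flow orientation.

**Theorem** ([1, Theorem 2.3]). *Assume (1).*

*(i) The Euler orbit is the binding of an open book of $(M,\xi)$ whose pages are disk-like global surfaces of section.*

*(ii) There is a simple $z$-symmetric brake orbit $\zeta_z$ such that $\zeta_e\cup\zeta_z$ is a Hopf link. This link is the binding of an open book of $(M,\xi)$ whose pages are annulus-like global surfaces of section.*

### Previous proofs

Moeckel [2] showed that $M$ is a sphere. Hu, Liu, Ou and Yu [3] showed that $M\cap\{z=0,\ p_z\ge0\}$ is a global surface of section. They also found $\zeta_z$, using Sturm comparison along the Euler orbit. The elementary open book $\arg(p_z+iz)$ for part (i) appears in [1, Remark 5.1].

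The remaining difficulty is the annular open book. In [1], the authors identify $(M,\xi)$ with the tight three-sphere, estimate the rotation numbers of both orbits, and check a linking condition for all other periodic orbits. They then apply a theorem of Hryniewicz, Salomão and Wysocki [4], which is proved with pseudo-holomorphic curves. They remark that standard geometric methods would also work, but give no such argument for the annuli. The recent analogue in [5, Remark 1.1] is likewise deduced from shooting and a cited criterion.

Two general methods avoid holomorphic curves. The first is the Schwartzman–Fried–Sullivan theory of asymptotic cycles [6], which works with invariant measures and rotation numbers of the binding. The second is Fried's surgery of intersecting sections [7]; see [8, §1]. The surgery produces a single surface, from which the open book must then be built, with control near the binding.

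### What is new

We replace these existence theories by one inequality (Lemma 4). If $u=0$ is the path of a simple brake orbit, then
$$
\frac{d}{dt}\arg(\dot u+iKu)\ge-\frac CK,
$$
with $C$ independent of $K$. The angle $\arg(\dot z+iz)$ increases at a rate bounded below by a positive constant. So for large $K$,
$$
\boxed{\ \Phi=\arg\big[(\dot z+iz)(\dot u+iKu)\big]\ }
$$
increases along every trajectory outside the link. This map is the open book.

We also shorten the preliminary steps. An explicit change of variables makes $M$ a round sphere, and the shooting argument needs only one Wronskian. The proof uses no holomorphic curves, classification of contact structures, rotation numbers, invariant measures or surgery. It relies only on textbook facts about ODEs and differential topology.

Taking the argument of a product is modelled on Milnor's fibration of $z_1z_2$ [9], and it is an analytic counterpart of Fried's surgery. The two factors define Prüfer angles, as in classical oscillation theory. The shooting method is Birkhoff's, used as in [1, 3]. The vector field $Y$ in Lemma 3 is taken from the frame in [1].

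We do not treat the other results of [1], such as those on non-resonance and convexity. Nor do we claim that our pages lift to holomorphic curves, which the theorem does not assert.

## 2. The energy surface is a round sphere

Put $r_0=\varpi^2/(1+a)$ and
$$
x=\frac{\varpi}{r_0}-\frac{\varpi}{r},\qquad y=z\sqrt{\frac{2ab}{r\rho(r+\rho)}},\qquad R=\sqrt{\frac{(1+a)^2}{\varpi^2}-2|h|}.
$$
By (1), $0<R<\varpi/r_0$. Since $y^2=2a(1/r-1/\rho)$, we have
$$
2(H-h)=p_r^2+x^2+p_z^2+y^2-R^2. \tag{3}
$$
Let $A=p_z+iz$, and let $D\subset\mathbb C$ be the open disk of radius $R$ about $0$.

**Lemma 1.** *The functions $(x,y)$ are smooth coordinates on $\{r>0\}$. In them, $\mathcal H$ is the closed disk and $M$ is the round sphere of radius $R$. Moreover,*
$$
(\arg A,\ p_r+ix):M\setminus\zeta_e\longrightarrow S^1\times D
$$
*is a diffeomorphism.*

*Proof.* The map $r\mapsto x$ is a diffeomorphism onto $(-\infty,\varpi/r_0)$, which contains $[-R,R]$. We have $\partial_zy>0$: this is clear at $z=0$, and elsewhere it follows from $y\,\partial_zy=gz$. So for fixed $r$, the map $z\mapsto y$ is a diffeomorphism onto $\{y^2<2a/r\}$. By (1),
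$$
\frac{2a}r-(R^2-x^2)=\Big(\frac\varpi r-\frac1\varpi\Big)^2+2|h|-\frac1{\varpi^2}>0. \tag{4}
$$
Hence the range of $(x,y)$ contains the closed disk of radius $R$, and (3) gives the claims about $\mathcal H$ and $M$.

Now fix $\theta\in S^1$ and $p_r+ix\in D$. This fixes $r$. Along the ray $A=\sigma e^{i\theta}$, $\sigma>0$, the function $p_z^2+y^2$ has derivative $2\sigma(\cos^2\theta+g\sin^2\theta)>0$. It increases from $0$ to a limit in $[2a/r,\infty]$. By (4), it equals $R^2-x^2-p_r^2$ for exactly one $\sigma$. This $\sigma$ depends smoothly on $(\theta,p_r,x)$ by the implicit function theorem. ∎

In particular, the invariant circle $\zeta_e=\{p_r^2+x^2=R^2,\ p_z=y=0\}$ is a simple brake orbit.

## 3. Open books from complex functions

Let $L\subset M$ be a nonempty finite union of periodic orbits. Call a smooth map $F:M\to\mathbb C$ a *positive equation* of $L$ if $F^{-1}(0)=L$ and, at each point of $L$,
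$$
d\operatorname{Re}F\wedge d\operatorname{Im}F\quad\text{is a positive multiple of}\quad\omega|_{TM}.
$$
Then $0$ is a regular value of $F$. So each component of $L$ has a tubular neighbourhood with coordinates $(t,F)$, where $t\in S^1$ and $dt(X)>0$. These coordinates are positively oriented, since $dt\wedge\omega$ is a positive multiple of $\lambda\wedge\omega$. We record two further facts.

**(P1)** If $F$ and $G$ are positive equations of disjoint links, then $FG$ is a positive equation of their union. Indeed, $d(FG)=G\,dF$ along $F^{-1}(0)$, so the two-form above is multiplied by $|G|^2>0$. The same argument applies along $G^{-1}(0)$.

**(P2)** If $L$ is a knot, then the linking number of a loop with $L$ is the winding number of $F$ along the loop. Indeed, both are homomorphisms on $H_1(M\setminus L)\cong\mathbb Z$ that send the positive meridian to $1$.

**Lemma 2.** *Let $F$ be a positive equation of $L$. Suppose that $\Phi=\arg F$ satisfies $\dot\Phi\ge\delta>0$ on $M\setminus L$. Then $\Phi$ is an open book of $(M,\xi)$ whose pages are global surfaces of section.*

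*Proof.* Along each trajectory in the invariant set $M\setminus L$, a lift of $\Phi$ is an increasing diffeomorphism $\mathbb R\to\mathbb R$. So the trajectory crosses every page transversally, infinitely often in both time directions. It also follows that $X/\dot\Phi$ is complete on $M\setminus L$. Its time-$s$ map adds $s$ to $\Phi$, so $\Phi$ is a locally trivial fibration.

Near $L$, write $F=\mu e^{i\theta}$. The closure of a page is $\{\theta=\text{const},\ \mu\ge0\}$ there, so it is a compact, smoothly embedded surface with boundary $L$. The orientation of $M$ is
$$
dt\wedge d\mu\wedge d\theta=d\theta\wedge(-d\mu)\wedge dt .
$$
Since $d\theta(X)>0$, the page is oriented by $(-d\mu)\wedge dt$. Its outward normal is $-\partial_\mu$, so its boundary is oriented by $dt$, that is, by the flow. ∎

## 4. The angle around a brake orbit

Let $\zeta$ be any simple brake orbit, and let $\gamma\subset\mathcal H$ be its path. If $p(0)=0$, then $q(t)$ is even and real-analytic. Hence $q(t)=Q(t^2)$ near $0$, where $Q$ is analytic and $Q'(0)=-\frac12\nabla V(q(0))\neq0$. So $\gamma$ is a smooth embedded arc, endpoints included. It meets $\partial\mathcal H$ only at its endpoints, and transversally there. It therefore separates the disk $\mathcal H$ into two sides $\mathcal H_\pm$.

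Choose a smooth function $u$ on $\mathcal H$ with
$$
u^{-1}(0)=\gamma,\qquad \nabla u\ne0\ \text{ on }\gamma .
$$
To construct one, take local defining functions of $\gamma$ that are positive on $\mathcal H_+$. Patch them with the constants $\pm1$ on $\mathcal H_\pm$ by a partition of unity. For $\zeta_e$ we take $u=z$.

Extend $u$ smoothly to a neighbourhood of $\mathcal H$, and put $v=\dot u=\nabla u\cdot p$.

**Lemma 3.** *For every $K>0$, the function $v+iKu$ is a positive equation of $\zeta$. The self-linking number of $\zeta$ is $-1$.*

*Proof.* On $M$, the equations $u=v=0$ say that $q\in\gamma$ and that $p$ is tangent to $\gamma$, with $|p|^2=2(h-V(q))$. These are exactly the points of $\zeta$, since $\zeta$ runs along $\gamma$ in both directions.

At a point of $\zeta$ we have $dH(X_u)=-\dot u=0$ and $dH(X_v)=-\dot v=0$. So $X_u$ and $X_v$ are tangent to $M$. Put $n=|\nabla u|^2>0$. Then $du(X_v)=n=-dv(X_u)$, and therefore
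$$
\omega(X_v,X_u)=n,\qquad (dv\wedge du)(X_v,X_u)=n^2 .
$$
Both two-forms on $TM$ have $X$ in their kernel, so they are proportional. Thus $dv\wedge du=n\,\omega$ on $TM$ along $\zeta$. This proves the first claim.

Let $J$ be rotation of $\mathbb R^2$ by $\pi/2$, and set
$$
Y=(J\nabla V)\cdot\partial_p+(Jp)\cdot\partial_q .
$$
This field is tangent to $M$, orthogonal to $X$, and of the same length as $X$. So its projection along $X$ is a nowhere zero global section of $\xi$. Along $\zeta$ we have $du(X)=dv(X)=0$. By (P2), the self-linking number is therefore the winding number along $\zeta$ of the nowhere zero function $dv(Y)+i\,du(Y)$.

Its imaginary part is $m=\nabla u\cdot Jp$. Since $p\perp\nabla u$ on $\zeta$, this vanishes only at the two instants when $p=0$. At those instants the real part is $\nabla u\cdot J\nabla V=-\dot m$. So the loop crosses the real axis exactly twice, both times clockwise. Its winding number is $-1$. ∎

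The next lemma is the key step.

**Lemma 4.** *There is a constant $C$ such that, for all $K>0$,*
$$
\frac d{dt}\arg(v+iKu)\ge-\frac CK\qquad\text{on }M\setminus\zeta .
$$

*Proof.* The smooth function $\dot v$ vanishes on $\zeta$. By Lemma 3, $u$ and $v$ are transverse coordinates near $\zeta$, and they have no common zero elsewhere. Since $M$ is compact, $|\dot v|\le C_0(|u|+|v|)$ on $M$ for some $C_0$. With $C=C_0+C_0^2/4$, completing the square gives
$$
v^2-u\dot v\ \ge\ v^2-C_0|u||v|-C_0u^2\ \ge\ -Cu^2 .
$$
Therefore
$$
\frac d{dt}\arg(v+iKu)=\frac{K(v^2-u\dot v)}{v^2+K^2u^2}\ \ge\ -\frac{CKu^2}{v^2+K^2u^2}\ \ge\ -\frac CK .\qquad∎
$$

## 5. The symmetric brake orbit

**Lemma 5.** *There is a simple $z$-symmetric brake orbit $\zeta_z$ on which $z$ vanishes exactly twice per period.*

*Proof.* For $s\in[0,\pi]$, let $q_s=(r_s,z_s)$ be the solution that starts at rest from the point $(x,y)=R(-\cos s,\sin s)$ of $\partial\mathcal H$. Let $w_s$ solve
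$$
\ddot w=-g(q_s(t))\,w,\qquad w(0)=1,\quad\dot w(0)=0 .
$$
By (2), $z_s(t)=z_s(0)w_s(t)$. While $w_s$ is positive it is strictly concave. So it has a first zero $\tau(s)>0$, and $\dot w_s<0$ on $(0,\tau(s)]$. This zero is simple, so $\tau$ is continuous on $[0,\pi]$. Hence so is
$$
f(s)=\dot r_s(\tau(s)).
$$

We claim that $f(0)>0>f(\pi)$. Let $s\in\{0,\pi\}$ and drop the subscript. Then $z\equiv0$, and $\ddot r=-(1+a)(r-r_0)/r^3$. The function $k=(r-r_0)/(r(0)-r_0)$ has the same initial data as $w$, and
$$
\ddot k=-\frac{a+1}{r^3}\,k,\qquad \ddot w=-\frac{a+8}{r^3}\,w .
$$
Thus $\frac d{dt}(\dot kw-k\dot w)=7kw/r^3$. If $k$ had a first zero $t_0\in(0,\tau]$, we would get the contradiction
$$
0\ \ge\ \dot k(t_0)w(t_0)=\int_0^{t_0}\frac{7kw}{r^3}\,dt\ >\ 0 .
$$
So $k>0$ and $\ddot k<0$ on $[0,\tau]$, whence $\dot k(\tau)<0$. Therefore $\dot r(\tau)$ has the sign of $r_0-r(0)$, which is the sign of $-x(0)=R\cos s$. This proves the claim.

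Choose $s\in(0,\pi)$ with $f(s)=0$. This solution has $z(0)>0$, $p(0)=0$ and $z(\tau)=\dot r(\tau)=0$. Since $V$ is even in $z$, uniqueness of solutions gives
$$
q(-t)=q(t),\qquad r(2\tau-t)=r(t),\qquad z(2\tau-t)=-z(t).
$$
So it is a $z$-symmetric brake orbit of period $4\tau$. On $(0,2\tau)$ we have $\dot z<0$. Hence the orbit is simple, and the only zeros of $z$ in $[0,4\tau)$ are $\tau$ and $3\tau$. ∎

## 6. Proof of the theorem

**(i)** By Lemma 3 with $u=z$, the function $A=p_z+iz$ is a positive equation of $\zeta_e$. By (2),
$$
\frac d{dt}\arg A=\frac{p_z^2+gz^2}{p_z^2+z^2}\ \ge\ c:=\min\{1,\min_{\mathcal H}g\}>0. \tag{5}
$$
By Lemma 2, $\arg A$ is an open book of $(M,\xi)$ whose pages are global surfaces of section. By Lemma 1, they are disks.

**(ii)** Take $\zeta_z$ from Lemma 5, with $u$, $v$ and $C$ as in Section 4. Fix $K>C/c$, and put
$$
L=\zeta_e\cup\zeta_z,\qquad F=(p_z+iz)(v+iKu),\qquad\Phi=\arg F .
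$$
By Lemma 3 and (P1), $F$ is a positive equation of $L$. By (5) and Lemma 4,
$$
\dot\Phi\ge c-C/K>0\qquad\text{on }M\setminus L .
$$
By Lemma 2, $\Phi$ is an open book of $(M,\xi)$ with binding $L$ whose pages are global surfaces of section.

*The binding is a Hopf link.* Along $\zeta_z$, the angle $\arg A$ has positive derivative, and $A$ is real exactly twice per period. So $\arg A:\zeta_z\to S^1$ is a diffeomorphism. By (P2), the two orbits have linking number $1$.

In the coordinates of Lemma 1, $\zeta_z$ is thus the graph of a smooth loop $\beta:S^1\to D$. The graphs of $s\beta$, $0\le s\le1$, form an isotopy in $M\setminus\zeta_e$ between $\zeta_z$ and $S^1\times\{0\}$. So $L$ is isotopic to the pair of complementary great circles $\{p_z=y=0\}$ and $\{p_r=x=0\}$. In particular, both components are unknots. Both have self-linking number $-1$ by Lemma 3.

*The pages are annuli.* By isotopy extension, $M\setminus L\cong S^1\times(D\setminus\{0\})$, which has fundamental group $\mathbb Z^2$. For a page $P$, the homotopy sequence of the fibration $\Phi$ reads
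$$
0\to\pi_1(P)\to\mathbb Z^2\xrightarrow{\ \Phi_*\ }\mathbb Z\to\pi_0(P)\to * .
$$
The map $\Phi_*$ is onto, because it sends a positive meridian of $L$ to $1$. Hence $P$ is connected and $\pi_1(P)\cong\mathbb Z$. Its closure is a compact connected orientable surface with fundamental group $\mathbb Z$, that is, an annulus. ∎

**Remark.** The construction gives two further conclusions. First, the return time to every annular page is at most $2\pi/(c-C/K)$. Second, let $\zeta_1,\dots,\zeta_N$ be any distinct simple brake orbits other than $\zeta_e$, symmetric or not, with functions $u_j$ and constants $C_j$ as in Section 4. For $K>\sum_jC_j/c$, Lemma 2 applies to
$$
(\dot z+iz)\prod_{j=1}^N(\dot u_j+iKu_j).
$$
So $\zeta_e\cup\zeta_1\cup\dots\cup\zeta_N$ binds an open book of $(M,\xi)$ whose pages are global surfaces of section. No convexity assumption is needed; compare [8], which treats dynamically convex Reeb flows.
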